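\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A finite generation question on self-similar sets]{A negative answer to a finite generation question on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating IFSs of a strongly separated self-similar set need not be finitely generated, even if every map may be composed with a system of its own. This settles a question of Elekes, Keleti and M\'ath\'e. For homogeneous Cantor sets in $\mathbb R$ whose pieces have disjoint convex hulls, we determine exactly when finite generation holds. In $\mathbb R^d$ we prove it under a sharp gap condition, weaker than that of Yao.
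\end{abstract}

\subjclass[2020]{28A80}
\keywords{generating IFS, strong separation condition, finite generation, minimal presentation}
\maketitle

\section{Introduction}

By an \emph{iterated function system} (IFS) we mean a family $\Phi=\{\phi_i\}_{i=1}^m$ of $m\ge2$ contracting similarities of $\mathbb R^d$. It \emph{generates} the unique nonempty compact set $K$ with
\begin{equation}\label{at}
K=\phi_1(K)\cup\dots\cup\phi_m(K).
\end{equation}
We assume throughout that $K$ lies in no hyperplane. For a word $w=w_1\dots w_n$, put $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$ and call $K_w=\phi_w(K)$ a \emph{cylinder of level $n$}. The empty word gives $K$ itself. The IFS is \emph{homogeneous} if its maps have a common linear part, and it satisfies the \emph{strong separation condition} (SSC) if the union \eqref{at} is disjoint.

A \emph{copy} is a subset of $K$ similar to $K$. It is \emph{proper} if it differs from $K$, and \emph{open} if it is open in $K$. A \emph{tiling} is a partition of $K$ into finitely many proper copies, its \emph{tiles}. Thus tilings are the partitions induced by generating IFSs with the SSC, and tiles are open. A tiling is \emph{prime} if no proper copy is a union of two or more tiles.

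One set has many generating IFSs, and one would like to build all of them from finitely many. Feng and Wang \cite{FW} showed that this is possible for the homogeneous systems with the open set condition of a set $K\subset\mathbb R$ that is not a finite union of intervals. Deng and Lau \cite{DL13,DL17} obtained such theorems for homogeneous systems in $\mathbb R^d$. Feng and Wang also found that a single minimal system need not suffice once non-homogeneous systems are admitted.

The problem studied here goes back to Elekes, Keleti and M\'ath\'e \cite{EKM}; see Yao \cite{Yao}. \emph{Are the generating IFSs of a self-similar set with the SSC finitely generated under composition?} Yao gave a partial positive answer. She assumed that $K$ has a generating IFS with the least possible number of maps for which
\begin{equation}\label{yao}
\min_{i\ne j}\dist(K_i,K_j)>\max_i\diam K_i .
\end{equation}
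To our knowledge, the question has remained open under the SSC alone.

As the systems need not be homogeneous, we interpret composition generously. Let $\mathcal B$ be a family of generating IFSs of $K$, with no separation required. A \emph{$\mathcal B$-refinement} of a generating IFS $\Psi$ is a system
\[
\{\psi\circ\theta:\ \psi\in\Psi,\ \theta\in\Theta_\psi\},
\]
where each $\Theta_\psi$ is a member of $\mathcal B$ or equals $\{\mathrm{id}\}$. We call $\mathcal B$ a \emph{basis} for $K$ if every generating IFS with the SSC arises from a member of $\mathcal B$ by finitely many $\mathcal B$-refinements. Ordinary composition is the case where all $\Theta_\psi$ coincide. So if there is no finite basis, finite generation fails in the stricter sense too.

Our main result decides the question for a classical family of Cantor sets. Let $\Phi=\{rx+a_i\}_{i=1}^m$ be an IFS on $\mathbb R$ whose first-level cylinders have disjoint convex hulls. Let $\delta_1,\dots,\delta_{m-1}$ be the lengths of the gaps between these hulls, from left to right. We call $\Phi$ \emph{resonant} if $m$ has a divisor $p<m$ such that
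\begin{equation}\label{res}
\begin{aligned}
\delta_{j+p}&=\delta_j &&\text{for all } 1\le j\le m-1-p,\\
\delta_i&=|r|^k\delta_p &&\text{for some $i$ and some integer } k\ge1 .
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
Let $\Phi$ be as above, with attractor $K$.
\begin{enumerate}
\item[(i)] If $\Phi$ is not resonant, there is a homogeneous generating IFS whose cylinders are exactly the open copies of $K$, and $K$ has a finite basis.
\item[(ii)] If $\Phi$ is resonant, $K$ has no finite basis.
\end{enumerate}
\end{theorem}

Resonant systems exist in every dimension between $0$ and $1$, so the answer to the question is negative.

\begin{corollary}\label{ex}
For real $b>4$, let $E_b$ be the attractor of
\[
\Phi_b=\Bigl\{\frac{x+a}{b}:\ a=0,\ 1,\ \frac b2,\ \frac b2+1\Bigr\}.
\]
Then $\Phi_b$ satisfies the SSC and $E_b$ has no finite basis. For each $n\ge0$ there are exactly $\frac1{n+2}\binom{2n+2}{n+1}$ prime tilings of $E_b$ with $3n+4$ tiles, and every basis contains a system inducing each of them.
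\end{corollary}

The set $E_{10}$ is due to Feng and Wang \cite[Section 6]{FW}. They exhibited a generating system that is not derived from $\Phi_{10}$, and concluded that there is no minimal one. Theorem \ref{main} shows that, in this family, the absence of a minimal system (up to symmetries of $K$) always rules out a finite basis as well.

Our second result locates the threshold. For a compact set $X$, let $G(X)$ be the supremum of $\dist(X_1,X_2)$ over all partitions of $X$ into two nonempty compact sets. Then $G(X)\le\diam X$, and on the line $G(X)$ is the length of the largest gap.

\begin{theorem}\label{pos}
Let $\Phi$ be an IFS on $\mathbb R^d$ with the SSC whose first-level cylinders form a prime tiling of $K$. Suppose that
\begin{equation}\label{gap}
\min_{i\ne j}\dist(K_i,K_j)>\max_i G(K_i).
\end{equation}
Then every open copy is a cylinder, and $K$ has a finite basis.
\end{theorem}

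A tiling with the least number of tiles is prime, and \eqref{yao} implies \eqref{gap}. So Theorem \ref{pos} yields a finite basis under Yao's hypotheses. For $\Phi_b$ the two sides of \eqref{gap} are equal, and the quotient of the two sides of \eqref{yao} is $(b-4)/(b+2)$, which tends to $1$. Hence \eqref{gap} cannot be made non-strict, and no constant factor below $1$ can be inserted on the right of \eqref{yao}.

Two known results, not used in our proofs, widen these statements. Ma \cite{Ma}, extending \cite{FRX}, proved that if one generating IFS has the SSC, then so does every generating IFS with the open set condition. Our results therefore hold with that condition in the definition of a basis. Xiao \cite{Xiao} proved that every copy is open when $K$ has a homogeneous generating IFS with the SSC. Thus Theorem \ref{main}(i) describes the maps of all generating IFSs, separated or not.

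Section 2 classifies the open copies. The main point is that a copy lying across two cylinders forces $K$ to be invariant under a rotation of a circle. Section 3 contains the proofs of the theorems.

\section{Four Lemmas}

The first lemma translates the question into the language of tilings. Here $K\subset\mathbb R^d$ has a generating IFS $\Phi$ with the SSC.

\begin{lemma}\label{basis}
\begin{enumerate}
\item[(i)] If $\mathcal B$ is a basis and $\mathcal T$ is a tiling, there is $\Theta\in\mathcal B$ such that $\theta(K)$ is a union of tiles of $\mathcal T$ for every $\theta\in\Theta$.
\item[(ii)] If every open copy is a cylinder of $\Phi$, then $K$ has a finite basis.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A refinement replaces each map $\psi$ by maps whose images have union $\psi(K)$. Take for $\Theta$ the initial member of a sequence of refinements that produces a system inducing $\mathcal T$.

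(ii) The isometries preserving $K$ form a compact Lie group $S$. Its identity component has connected orbits, so it fixes the totally disconnected set $K$ pointwise and is trivial. Thus $S$ is finite. Let $\mathcal B$ consist of the systems $\{\phi_i\circ\sigma_i\}_{i=1}^m$ with $\sigma_i\in S$.

A generating IFS with the SSC consists of maps $\phi_w\circ\sigma_w$, where $\sigma_w\in S$ and the words $w$ are the leaves of a finite complete $m$-ary tree. Build this tree from the root. At an inner vertex $u$ use the member of $\mathcal B$ with $\sigma_i=\sigma_{ui}$ if $ui$ is a leaf and $\sigma_i=\mathrm{id}$ otherwise.
\end{proof}

For the rest of this section, $K\subset\mathbb R$ is as in Theorem \ref{main}. Put $D=\diam K$, $G=G(K)$ and $s=\dim_HK$. By \cite{Hut}, the $s$-dimensional Hausdorff measure of $K$ is positive and finite. Let $\mu$ be its normalised restriction to $K$. A copy of ratio $\lambda$ has measure $|\lambda|^s$, and $\mu$ has support $K$.

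A \emph{gap} is a bounded component of $\mathbb R\setminus K$. Its \emph{position} is the measure of the part of $K$ to its left. Different gaps have different positions.

A tiling is \emph{regular of ratio $\rho$} if its tiles are translates of $\rho K$ with disjoint convex hulls. It then has $n=|\rho|^{-s}$ tiles. They are separated by the gaps at positions $1/n,\dots,(n-1)/n$, which we call its \emph{cuts}. In particular, a regular tiling is determined by $n$. Moreover,
\begin{equation}\label{cut}
\text{every gap longer than $|\rho|G$ is a cut,}
\end{equation}
since any other gap of $K$ is a gap of a tile.

Choose a regular tiling with the least number $m_0$ of tiles. Let $r_0$ be its ratio and $\Phi_0=\{r_0x+c_i\}_{i=1}^{m_0}$ the corresponding IFS. The next lemma is a form of a result of Feng and Wang \cite{FW} on homogeneous systems with the convex open set condition. In our setting it has a short proof.

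\begin{lemma}\label{reg}
A regular tiling of ratio $\rho$ consists of the level-$k$ cylinders of $\Phi_0$ for some $k\ge1$. In particular, $\rho K$ is a translate of $r_0^kK$.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of tiles. If $n=m_0$, the tiling is that of $\Phi_0$.

Let $n>m_0$. The two leftmost first-level cylinders of $\Phi_0$ are translates of each other. So they contain gaps of length $|r_0|G>|\rho|G$ whose positions differ by $1/m_0$. By \eqref{cut}, both positions are multiples of $1/n$, and therefore $m_0\mid n$. Consequently each first-level cylinder of $\Phi_0$ is a union of $n/m_0$ tiles. Rescaling one of them gives a regular tiling of $K$ with $n/m_0$ tiles. By induction $n/m_0=m_0^{k-1}$ for some $k$. The given tiling and the level-$k$ cylinders are now regular tilings with the same number of tiles, so they agree.
\end{proof}

Call $K$ \emph{periodic} if
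\begin{equation}\label{per}
K=H+\{0,\tau,\dots,(q-1)\tau\},\qquad q\ge2,\quad \diam H<\tau,
\end{equation}
for some compact set $H$. The translates of $H$ are then separated by gaps of length $\gamma=\tau-\diam H$, and $q\tau=D+\gamma$.

\begin{lemma}\label{period}
The number $\gamma$ is the same for all representations \eqref{per}. Furthermore, $K$ is periodic if and only if the first line of \eqref{res} holds for some divisor $p<m$ of $m$, and then $\delta_p=\gamma$. In every representation, $q$ divides $m$ and $H$ is a union of first-level cylinders of $\Phi$.
\end{lemma}

\begin{proof}
Let $\ell(\theta)$ be the length of the gap at position $\theta$, or $0$ if there is none. By \eqref{per},
\begin{equation}\label{ell}
\ell(1/q)=\gamma,\qquad \ell(\theta+1/q)=\ell(\theta)\quad(0<\theta<1-1/q).
\end{equation}
Consider a second representation, with $q'$ and $\gamma'$. If $q'=q$, then $\gamma'=\gamma$. Otherwise $1/q+1/q'<1$, and
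\[
\gamma=\ell(1/q)=\ell(1/q+1/q')=\ell(1/q')=\gamma'.
\]

By \eqref{cut}, the position of every largest gap is a multiple of $1/m$. If $\gamma=G$, then $1/q$ is such a position. If $\gamma<G$, then $H$ and $H+\tau$ contain largest gaps whose positions differ by $1/q$. In both cases $q\mid m$. So $H$ is the union of the leftmost $p=m/q$ first-level cylinders. As $\delta_j=\ell(j/m)$, formula \eqref{ell} gives the first line of \eqref{res} and $\delta_p=\gamma$.

Conversely, suppose that this line holds for a divisor $p<m$. The first-level cylinders are translates of one another, so \eqref{per} holds with $q=m/p$ and $H$ the union of the leftmost $p$ of them. Here $\tau-\diam H=\delta_p$.
\end{proof}

Thus $\Phi$ is resonant exactly when $K$ is periodic and some cut of $\Phi$ has length $|r|^k\gamma$ with $k\ge1$. By Lemma \ref{reg}, $|r|=|r_0|^n$ for some $n$. The cuts of $\Phi$ have the lengths $|r_0|^j\delta$, where $0\le j<n$ and $\delta$ is the length of a cut of $\Phi_0$. The numbers $nk-j$ run through all positive integers. Hence $\Phi$ is resonant if and only if $\Phi_0$ is. \emph{From now on we take $\Phi=\Phi_0$.}

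If $K$ is periodic, fix \eqref{per} with $q$ maximal. The sets $\phi_w(H+i\tau)$ with $|w|=n$ and $0\le i<q$ are the \emph{blocks of level $n$}. They are translates of $r^nH$ with disjoint convex hulls, and they partition $K$. By Lemma \ref{period}, each is a union of cylinders of level $n+1$. Two consecutive blocks of level $n$ are \emph{linked} if the gap between them has length $|r|^n\gamma$. A \emph{run of level $n$} is a union of $q$ consecutive blocks of level $n$, each linked to the next. Every cylinder is a run. Every run of level $n$ is a translate of $r^nK$, and so is an open copy.

\begin{lemma}\label{copies}
If $K$ is not periodic, every open copy is a cylinder. If $K$ is periodic, every open copy is a run.
\end{lemma}

\begin{proof}
Let $C=\lambda K+c$ be a proper open copy. For large $N$ it is a union of at least two cylinders of level $N$. Rescaling gives a regular tiling of $K$ of ratio $r^N/\lambda$. By Lemma \ref{reg}, $(r^N/\lambda)K$ is a translate of $r^kK$ for some $k$. So $C$ is a translate of $r^nK$, where $n=N-k$, and $n\ge1$ because $C$ is proper.

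The cylinders of level $n$ are translates of $C$ with disjoint convex hulls. Thus $C$ meets either one of them, and then equals it, or exactly two consecutive ones. In the second case, rescaling gives
\begin{equation}\label{incl}
K+t\subset K\cup(K+T),\qquad T>D,\quad 0<t<T.
\end{equation}

Translate so that $\min K=0$. The set $K$ projects injectively onto a proper compact subset $\overline K$ of the circle $\mathbb R/T\mathbb Z$. By \eqref{incl}, $\overline K+t\subset\overline K$. An isometry of a compact metric space into itself is onto, so $\overline K+t=\overline K$. The rotations preserving $\overline K$ form a closed proper subgroup $\Gamma$ of the circle. It contains $t\neq0$, so it is cyclic of some finite order $q'\ge2$.

It follows that $K$ is the union of $q'$ translates of $K\cap[0,T/q')$ with step $T/q'$. The gaps between them are rotations of the arc $(D,T)$. So $K$ is periodic, and Lemma \ref{period} gives $T=D+\gamma=q\tau$. Then $\tau\in\Gamma$, whence $q\mid q'$, and $q'=q$ by maximality. Therefore $t\in\tau\mathbb Z$. This says that $K+t$ consists of $q$ consecutive terms of
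\[
K\cup(K+T)=H+\{0,\tau,\dots,(2q-1)\tau\}.
\]
Scaling back, $C$ is a run of level $n$.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Suppose that some open copy is not a cylinder. By Lemma \ref{copies}, $K$ is periodic and two consecutive cylinders of some level $n$ are separated by a gap of length $|r|^n\gamma$. Any gap between cylinders of level $n$ has length $|r|^j\delta_i$ for some $i$ and some $0\le j<n$. Hence $\delta_i=|r|^{n-j}\gamma$, and $\Phi$ is resonant. So in the non-resonant case all open copies are cylinders, and Lemma \ref{basis}(ii) applies.

(ii) Let $\delta_i=|r|^k\gamma$ with $k\ge1$. As $\delta_i<\gamma$, this cut lies inside a block of level $0$. By periodicity, every block of level $0$ contains a cut of the same length. Say that a set \emph{splits} $C$ if it meets both $C$ and $K\setminus C$.

\smallskip
\noindent\textbf{Claim.} \emph{Every block $B$ of level $j$ is the disjoint union of a block $B'$ of level $j+k$ and finitely many proper copies, such that each run of level $n\in\{j+1,\dots,j+k\}$ meeting $B'$ is split by one of these copies.}
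\smallskip

The block $B$ contains a gap $I$ of length $|r|^{j+k}\gamma$ that separates two cylinders of level $j+1$. Since $q\ge2$, at least one side of $B$ is bordered by a gap of length $|r|^j\gamma$. We treat the case where this is the left side; the other case is its mirror image.

Let $Z_1,\dots,Z_l$ be consecutive cylinders of level $j+k$, listed from left to right, such that $I$ lies between $Z_{l-1}$ and $Z_l$ and all gaps between them have length $|r|^{j+k}\gamma$. Choose $l\ge2$ maximal. The gap to the left of $B$ has a different length, so all the $Z_e$ lie in $B$.

Let $B'$ be the leftmost block of $Z_1$. By maximality, $B'$ is not linked to its left neighbour. For $1\le e<l$, let $C_e$ consist of the last $q-1$ blocks of $Z_e$ and the first block of $Z_{e+1}$. The $C_e$ are runs, disjoint from each other and from $B'$. What remains of $B$ is a union of blocks of level $j+k$. We partition it into cylinders of level $j+k+1$.

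Now let $C$ be a run of level $n$ that meets $B'$. If $n=j+k$, then $C=Z_1$, which is split by $C_1$. If $j<n<j+k$, then $C$ is a union of cylinders of level $j+k$, one of which is $Z_1$. The gap $I$ separates two blocks of level $n$, and they are not linked because $I$ has length $|r|^{j+k}\gamma\ne|r|^n\gamma$. So $C$ lies to the left of $I$. Its rightmost cylinder of level $j+k$ is therefore some $Z_e$ with $e<l$, and $C_e$ splits $C$. This proves the claim.

Suppose that $\mathcal B$ is a finite basis. Choose $N$ so that all maps in all members of $\mathcal B$ have ratio of modulus greater than $|r|^{Nk}$. Start from a block $B_0$ of level $0$, and apply the claim $N$ times to get blocks
\[
B_0\supset B_1\supset\dots\supset B_N,\qquad B_{e+1}=B_e'.
\]
Let $\mathcal T$ be the tiling consisting of all the copies supplied by the claim, the first-level cylinders outside $B_0$, and the cylinders of level $Nk+1$ in $B_N$.

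Fix $x\in B_N$. By Lemma \ref{basis}(i), there is a map $\theta$ in a member of $\mathcal B$ such that $C=\theta(K)$ contains $x$ and is a union of tiles. In particular $C$ is a proper open copy. By Lemma \ref{copies} and the choice of $N$, it is a run of some level $n$ with $1\le n\le Nk$. Take $e$ with $ek<n\le(e+1)k$. Since $x\in C\cap B_{e+1}$, the claim for $B_e$ provides a tile that splits $C$. This contradicts the fact that $C$ is a union of tiles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ex}]
Here $r=1/b$ and $D=\frac{b+2}{2(b-1)}$. A direct computation gives
\[
\delta_2=\frac{b-4}{2(b-1)}>0,\qquad \delta_1=\delta_3=\frac{\delta_2}{b}.
\]
So the convex hulls are disjoint and \eqref{res} holds with $p=2$ and $k=1$. By Theorem \ref{main}, there is no finite basis. The same formulas give $\delta_1=rG$ and $\delta_1/(rD)=(b-4)/(b+2)$, as stated in the introduction.

By Lemma \ref{reg}, $m_0$ is $2$ or $4$. The value $2$ would force $\delta_1=b^{-1/2}\delta_2$, so $m_0=4$ and we may take $\Phi_0=\Phi_b$. Also $q=2$ and $\gamma=\delta_2$. Each block of level $j$ consists of four blocks of level $j+1$, its \emph{children}, and adjacent children are linked. By induction, a gap between blocks of level $j$ has length at least $b^{-j}\gamma$. So children of different blocks are never linked. By Lemma \ref{copies}, the proper open copies are precisely the unions of two adjacent children of a block.

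Given a tiling, call a block \emph{free} if no tile contains it. Both blocks of level $0$ are free. Number the children of a free block by $1,2,3,4$. The tiles made of two of them form a matching of the path $1,2,3,4$, and the unmatched children are the free ones. A proper copy is a union of two or more tiles exactly when both of its blocks are free. Hence the tiling is prime if and only if, in every free block, the matching is $\{12,34\}$ or $\{23\}$.

The first choice uses two tiles and leaves no free child. The second uses one tile and leaves two free children. Prime tilings therefore correspond to ordered pairs of finite full binary trees. A pair with $n$ inner vertices in total has $n+2$ leaves and gives $n+2(n+2)=3n+4$ tiles. By the Catalan recursion there are $\frac1{n+2}\binom{2n+2}{n+1}$ such pairs.

Finally, apply Lemma \ref{basis}(i) to a prime tiling. Each $\theta(K)$ is a proper copy and a union of tiles, so it is a single tile. These sets cover $K$, so $\Theta$ induces the tiling.
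\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $r_i>0$ be the ratio of $\phi_i$, let $r_w$ be that of $\phi_w$, and let $\delta$ be the left side of \eqref{gap}. Thus $\delta>r_iG(K)$ for all $i$. Call a copy $X$ \emph{isolated} if
\[
\dist(X,K\setminus X)>G(X),
\]
where $K$ itself counts as isolated. If a copy $Y$ meets both an open copy $X$ and its complement, then $G(Y)\ge\dist(X,K\setminus X)$. So if two isolated copies meet, the one with the smaller value of $G$ lies in the other. Every cylinder is isolated, because
\[
\dist(K_{wi},K\setminus K_{wi})\ge r_w\delta>r_wr_iG(K)=G(K_{wi}).
\]

\smallskip
\noindent\textbf{Step 1: isolated copies are cylinders.}
Let $X$ be a proper isolated copy. If no $K_i$ contained $X$, then $X$ would contain every $K_i$ that it meets. It would be a union of two or more of them, contrary to primeness. So $X\subset K_i$ for some $i$, and $\phi_i^{-1}(X)$ is again an isolated copy. Repeating this enlarges the diameter by a factor of at least $1/\max_ir_i$ each time, so the process ends with $K$. Hence $X$ is a cylinder.

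\smallskip
\noindent\textbf{Step 2: open copies are cylinders.}
Suppose that $f(K)$ is an open copy but not a cylinder, where $f$ is a similarity. For every sufficiently long word $w$ we have
\[
G(f(K_w))<\dist\bigl(f(K),K\setminus f(K)\bigr).
\]
Since $K_w$ is isolated, it follows that $f(K_w)$ is isolated, and so is a cylinder by Step 1. Choose a longest $w$ for which $f(K_w)$ is not a cylinder. Let $K_u$ be the smallest cylinder containing $f(K_w)$, and put $h=\phi_u^{-1}\circ f\circ\phi_w$. Then $h(K)$ is a proper copy that meets at least two first-level cylinders, and every $h(K_i)$ is a cylinder.

The contraction $h$ maps $K$ into itself, so its fixed point lies in some $K_i$. The cylinder $h(K_i)$ meets $K_i$ and has smaller diameter. Hence $h(K_i)=K_{iv}$ for a nonempty word $v$, and $h$ has ratio $r_v$. Therefore
\[
G(h(K))=r_vG(K)<\delta .
\]
But $h(K)$ meets two first-level cylinders, so $G(h(K))\ge\delta$. This contradiction proves Step 2, and Lemma \ref{basis}(ii) gives a finite basis.
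\end{proof}

\end{document}
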